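\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{\bf Regularity of Higher-Order Recursion Schemes\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that no algorithm decides whether a deterministic higher-order recursion scheme generates a \emph{regular} tree, i.e., whether its behaviour is finite-state.
The problem is $\Sigma^0_1$-complete already for safe schemes of order $3$, and for safe schemes of order $4$ that generate an infinite word over two letters.
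Consequently, the regularity test of Stearns does not extend to deterministic pushdown automata of order $3$, and the least order needed to generate a given tree is not computable.
One order lower, both problems are at least as hard as Skolem's problem, and the one for trees is not primitive recursive.
The construction has a parallel in Yamada's game-semantic model of computation, in which a finite table describes an infinite one by processing unbounded tags.
We build a table with one bit of memory that loses this bit exactly when two counters happen to be equal, an event that the scheme itself cannot observe.
\end{abstract}

\section{Introduction}
We show that it is undecidable whether a simply typed recursive program over uninterpreted constants can be replaced by a finite automaton.

\begin{convention}
A \emph{\bfseries scheme} is a deterministic higher-order recursion scheme, and a \emph{\bfseries stream} is an infinite word, seen as a tree with unary nodes.
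\end{convention}

\subsection{Search for finite-state descriptions of programs}
A scheme unfolds into a possibly infinite tree, which records its behaviour under all interpretations of the constants.
The simplest such trees are the \emph{regular} ones, which have finitely many distinct subtrees.
They are the trees of schemes of order $0$, or of finite flowcharts.
To ask whether a scheme generates a regular tree is thus to ask whether its use of procedures can be eliminated altogether.

At low orders this can be decided.
Schemes of order $1$ correspond to deterministic pushdown automata \cite{Cou83}, for which Stearns gave a regularity test in 1967 \cite{Ste67} and Valiant a doubly exponential bound on the size of the resulting finite automaton \cite{Val75}.
The streams on the second level of the pushdown hierarchy are the morphic words \cite{BC10}.
Their regularity, i.e., ultimate periodicity, was a long-standing problem until Durand \cite{Dur13a} and Mitrofanov \cite{Mit11} proved it decidable.

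\subsection{Our research problem: regularity at higher orders}
The question that we address is the following.
\begin{quote}
Given a scheme of arbitrary order, can one decide whether its tree is regular?
\end{quote}
It is the first case of the problem of locating an object in a hierarchy; cf.\ \cite{Tho03} for the pushdown hierarchy and \cite{Bar08} for automatic words.

The usual routes to undecidability are blocked.
The tree of every scheme has a decidable monadic second-order (MSO) theory \cite{Ong06}.
A scheme therefore cannot run a Turing machine and change its output when the machine halts.
It is even decidable whether a scheme generates a \emph{given} regular tree.
So a negative answer requires schemes whose trees are regular, but with a number of subtrees that no computable function bounds.

\subsection{Finite tables on unbounded tags}
\label{Idea}
In Yamada's model of computation \cite{Yam17}, the copies of a component are told apart by \emph{tags} of unbounded length, and each layer of copying adds to the tag.
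A strategy whose table is infinite is then described by a finite table that works through the tags piece by piece.
Such descriptions survive composition because the intermediate steps are not hidden.
Regularity asks the converse question: given a finite description that uses tags, were the tags needed?

We answer it with a construction that can be read as such a table.
Start with $U_0=a$ and $V_0=b$, and, for a sequence of pairs $(i_k,j_k)$ of natural numbers, let
\[
U_{k+1}=U_k\,U_k^{i_k}\,V_k\,U_k^{j_k},\qquad V_{k+1}=U_k\,U_k^{j_k}\,V_k\,U_k^{i_k}.
\]
Both words consist of $i_k+j_k+2$ factors from the previous layer, which we number from $-1$.
A position in $U_n$ thus has a tag $d_{n-1}\dots d_0$, with one digit for each layer.
Its letter is found by reading the tag from the left with one bit of memory, which says whether we are inside a $U$ or a $V$:
\begin{center}
\begin{tabular}{c|c}
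current bit & next bit, on reading $d_k$\\ \hline
$U$ & $V$ if $d_k=i_k$, and $U$ otherwise\\
$V$ & $V$ if $d_k=j_k$, and $U$ otherwise
\end{tabular}
\end{center}
If $i_k=j_k$, the two rows coincide.
Then no digit to the left of $d_k$ affects the letter, and the limit of the words $U_n$ is periodic.
If this never happens, digits arbitrarily far to the left matter, and the limit is not ultimately periodic.

The point is that the counters $i_k$ and $j_k$ are never compared with each other.
Each is only run as a counting process, which a scheme can do.
The comparison takes effect only once the intermediate steps are hidden and the output alone remains.
We call this a \emph{silent test}, and we let a scheme perform one for every candidate solution of an instance of Post's correspondence problem.

\subsection{Our contribution and related work}
Our main result (Theorem~\ref{Main}) is that regularity is $\Sigma^0_1$-complete for safe schemes of order $3$, and for safe stream schemes of order $4$.
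Theorem~\ref{Below} gives lower bounds one order below.
For safe schemes the picture is now as follows, where `Skolem-hard' means that Skolem's problem reduces to the problem in question.
\begin{center}
\begin{tabular}{c|l|l}
order & trees & streams\\ \hline
$1$ & decidable \cite{Ste67} & decidable\\
$2$ & \textbf{Skolem-hard, not primitive recursive} & decidable \cite{BC10,Dur13a,Mit11}\\
$3$ & \textbf{undecidable} & \textbf{Skolem-hard}\\
$\geqslant 4$ & \textbf{undecidable} & \textbf{undecidable}
\end{tabular}
\end{center}
The bold entries are, to our knowledge, new.
We do not settle decidability for trees at order $2$ or for streams at order $3$.

The closest work is the recent theorem of Xiao and Sun \cite{XS26} that \emph{equivalence} of schemes is undecidable at order $4$; see also \cite{BFS26} for higher-order polyregular functions.
Our result is of a different kind.
Equivalence is a $\Pi^0_1$ problem, whereas regularity is $\Sigma^0_1$, and equivalence becomes decidable when one of the two trees is given as a regular tree.
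We do not use these results.
Endrullis and Hendriks \cite{EH12} obtained undecidability results for words generated by periodically iterated morphisms, but for those words even the occurrence of a letter is undecidable.

Some ingredients have precedents.
Limits of sequences of substitutions are the $S$-adic words of symbolic dynamics \cite{BD14}, where it is a familiar fact that a substitution identifying all letters makes the limit periodic.
Packing many equality tests into one, by a product of differences, is used by Boiret, Pi\'orkowski and Schmude \cite{BPS18} for register automata over polynomials.
The table described in Section~\ref{Idea} resembles the finite tables on tags in \cite{Yam17}.

\subsection{The structure of the paper}
Section~\ref{Prelim} recalls trees and schemes.
Section~\ref{Silent} develops silent tests, proves the main theorem and its corollaries, and then treats the orders just below.
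Section~\ref{Conclusion} lists what remains open.

\begin{notation}
The set $\mathbb N$ contains $0$.
An \emph{affine} form or map always has coefficients and constant terms in $\mathbb N$.
A node of a tree is identified with the sequence of directions leading to it, and the root has depth $0$.
\end{notation}

\section{Preliminary: trees and recursion schemes}
\label{Prelim}

\subsection{Trees and blocks}
Trees are finite or infinite ordered trees over a finite ranked alphabet, possibly with leaves $\bot$ standing for divergence.
A tree is \emph{\bfseries regular} if it has finitely many distinct subtrees.
We refute regularity by the following observation.

\begin{lemma}[Close subtrees]
\label{Close}
Suppose that for every $k\geqslant 1$ the tree $T$ has two distinct subtrees that agree at all nodes of depth less than $k$. Then $T$ is not regular.
\end{lemma}
\begin{proof}
A regular tree has finitely many pairs of distinct subtrees, and each pair differs at some finite depth.
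\end{proof}

\begin{definition}[Contexts and blocks]
A \emph{\bfseries context} is a tree without $\bot$ in which leaves may carry an extra symbol $\square$.
We write $C(t)$ for the result of replacing every $\square$ in $C$ by the tree $t$, and $CD$ for the context $C(D)$.
A \emph{\bfseries block} is a regular context that contains $\square$ and is not $\square$ itself.
Its \emph{\bfseries height} $h(C)\geqslant 1$ is the \emph{least} depth of an occurrence of $\square$.
\end{definition}

Composition of contexts is associative.
If $C$ and $D$ are blocks, then so is $CD$, because its subtrees are subtrees of $D$ or of the form $C'D$ for a subtree $C'$ of $C$.
Moreover, $h(CD)=h(C)+h(D)$, and any two trees $C(s)$ and $C(t)$ agree at all depths less than $h(C)$.
Hence there is a unique tree $C^\omega$ with $C^\omega=C(C^\omega)$.
It is regular, since its subtrees have the form $C'(C^\omega)$ for a subtree $C'$ of $C$.

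Our alphabets contain two unary symbols $a$ and $b$, which we identify with the blocks $a(\square)$ and $b(\square)$.

\begin{definition}[Clashes]
Two contexts \emph{\bfseries clash} if some node is labelled $a$ in one of them and $b$ in the other.
\end{definition}

If $C$ and $D$ clash, then $C(s)\neq D(t)$ for all trees $s$ and $t$.
Also, $ECE'$ and $EDE''$ clash for all contexts $E,E',E''$ such that $E$ contains $\square$.

\subsection{Recursion schemes}
Simple types are built from $o$ by $\to$, with $\ord(o)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.
A type $\alpha_1\to\dots\to\alpha_m\to o$ is \emph{homogeneous} if all $\alpha_i$ are homogeneous and $\ord(\alpha_1)\geqslant\dots\geqslant\ord(\alpha_m)$.

\begin{definition}[Schemes and safety \cite{KNU02}]
A \emph{\bfseries scheme} consists of a ranked alphabet of \emph{terminals}, finitely many typed \emph{nonterminals} including $\nt S:o$, and one rule $\nt F\,x_1\dots x_m\to t$ for each nonterminal $\nt F$.
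Here $t$ is an applicative term of type $o$ built from terminals, nonterminals and the \emph{parameters} $x_i$; a terminal of arity $m$ takes $m$ arguments of type $o$.
The \emph{\bfseries order} of the scheme is the greatest order of a nonterminal.
The scheme is \emph{\bfseries safe} if its types are homogeneous and no subterm in argument position contains a parameter of lower order than that subterm.
It is a \emph{\bfseries stream scheme} if all terminals are unary.
\end{definition}

We interpret $o$ as the domain of trees, ordered by replacement of $\bot$, and function types as continuous function spaces.
The nonterminals denote the least solution of the rules read as equations.
The scheme \emph{\bfseries generates} the tree denoted by $\nt S$.
We identify a context $C$ with the function $t\mapsto C(t)$.

We use two known results about schemes.

\begin{theorem}[Model checking \cite{Ong06}]
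\label{MSO}
It is decidable whether the tree generated by a given scheme satisfies a given MSO sentence.
\end{theorem}

\begin{theorem}[Schemes and automata \cite{KNU02}]
\label{Automata}
From a safe scheme of order $n$ one can construct a deterministic pushdown automaton of order $n$ that generates the same tree.
\end{theorem}

Equality with a given regular tree is expressible in MSO, and regular trees can be enumerated.
By Theorem~\ref{MSO}, regularity is therefore a $\Sigma^0_1$ property of schemes.

\section{Silent tests}
\label{Silent}
We first study tests as operations on blocks (Section~\ref{Tests}) and then express them by rules (Section~\ref{Rules}).
Sections~\ref{Undecidability} and~\ref{OneBelow} contain the reductions.

\subsection{Tests on blocks}
\label{Tests}
We treat trees and streams together.
For streams we use the words of Section~\ref{Idea}.
For trees we use an infinite comb in place of a word, and this will save one order.

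\begin{definition}[The two settings]
Let $U$ and $V$ be blocks and $i,j\in\mathbb N$.
\begin{itemize}
\item In the \emph{\bfseries tree setting} there is a further binary terminal $f$.
The \emph{comb} with \emph{teeth} $C_0,C_1,\dots$ is the context $f(C_0,f(C_1,\dots))$.
We let $K$ be the comb all of whose teeth are $\square$, and $G_{i,j}(U,V)$ the comb with $C_i=V$ and all other teeth equal to $U$.
\item In the \emph{\bfseries stream setting} the terminals are $a$ and $b$ only.
We let $K=\square$ and $G_{i,j}(U,V)=U^iVU^j$.
\end{itemize}
In both settings $G_{i,j}(U,V)$ is a block.
\end{definition}

\begin{definition}[Tests]
A \emph{\bfseries test} is a pair $(i,j)\in\mathbb N^2$; it \emph{\bfseries succeeds} if $i=j$.
It acts on pairs of blocks by
\[
(U,V)\ \longmapsto\ (U',V')=\bigl(U\,G_{i,j}(U,V),\ U\,G_{j,i}(U,V)\bigr).
\]
\end{definition}

\begin{lemma}[One test]
\label{OneTest}
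In the situation above, the following hold.
\begin{enumerate}
\item $h(U')>h(U)$, and $U'$ has a subtree of the form $VE$ for some context $E$.
\item If $U$ and $V$ clash and $i\neq j$, then $U'$ and $V'$ clash.
\item If $i=j$, then $U'=V'$.
\item If $U=V=W(KW)^m$ for a block $W$ and some $m\in\mathbb N$, then $U'=V'=W(KW)^{m'}$ for some $m'\in\mathbb N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 3 are immediate from the definitions.

For item 2, it suffices to show that $G_{i,j}(U,V)$ and $G_{j,i}(U,V)$ clash.
In the tree setting, tooth number $i$ is $V$ in the former and $U$ in the latter.
In the stream setting, assume by symmetry that $i<j$.
Then the former begins with $U^iV$ and the latter with $U^iU$.

For item 4, in the tree setting both combs equal $KU$, so $U'=V'=UKU=W(KW)^{2m+1}$.
In the stream setting $U'=V'=U^{i+j+2}$ is a positive power of $W$, and $K=\square$.
\end{proof}

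\begin{definition}[Limits]
Given an infinite sequence of tests, let $(U_0,V_0)=(a,b)$, and let $(U_k,V_k)$ be the result of applying the first $k$ tests.
Then $U_{k+1}=U_kR_k$ for a block $R_k$, and $h(U_k)>k$.
The \emph{\bfseries limit} of the sequence is the tree $T=U_0R_0R_1R_2\cdots$.
\end{definition}

The limit has the form $U_k(t)$ for every $k$.
Since $h(U_k)$ tends to infinity, it is the only tree that has this form for infinitely many $k$.

\begin{theorem}[Silent tests]
\label{Limit}
In either setting, the limit of a sequence of tests is regular if and only if some test in the sequence succeeds.
\end{theorem}
\begin{proof}
Suppose that a test succeeds.
By Lemma~\ref{OneTest}(3) there is an $n$ with $U_n=V_n$; call this block $W$.
By Lemma~\ref{OneTest}(4), each $U_k$ with $k\geqslant n$ equals $W(KW)^m$ for some $m$.
Then $U_kK=(WK)^{m+1}$, so the regular tree $(WK)^\omega$ has the form $U_k(t)$.
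It is therefore the limit.

Suppose that no test succeeds, and let $T$ be the limit.
By Lemma~\ref{OneTest}(2), $U_k$ and $V_k$ clash for every $k$.
Fix $k\geqslant 1$.
The tree $T$ itself has the form $U_k(s)$.
It also has the form $U_{k+1}(s')$, so by Lemma~\ref{OneTest}(1) it has a subtree $V_k(t)$.
The subtrees $U_k(s)$ and $V_k(t)$ are distinct.
Both have the form $U_{k-1}(\cdot)$, so they agree at all depths less than $k$.
By Lemma~\ref{Close}, $T$ is not regular.
\end{proof}

\begin{example}
In the stream setting, the test $(0,1)$ turns $(a,b)$ into $(aba,aab)$.
If it is repeated for ever, the limit is the aperiodic fixed point of the substitution $a\mapsto aba$, $b\mapsto aab$.
If the second test is $(1,1)$ instead, the limit is $(aba\,aba\,aab\,aba)^\omega$, whatever tests come later.
\end{example}

\subsection{Tests as rules}
\label{Rules}
Let $\sigma=o\to o$ be the type of contexts.
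Counters have type $\kappa=\theta\to o\to o$, where $\theta=o$ in the tree setting and $\theta=\sigma$ in the stream setting.
We put $e=\ord(\kappa)$, so that
\[
e=1\ \text{ for trees},\qquad e=2\ \text{ for streams}.
\]
The \emph{\bfseries numeral} $n$ is the function of type $\kappa$ that sends $t,z$ to $f(t,f(t,\dots f(t,z)\dots))$ with $n$ occurrences of $f$ in the tree setting, and to $t^n(z)$ in the stream setting.

\begin{definition}[Basic rules]
Let $A,B:\kappa$, let $U,V:\sigma$, let $t:\theta$ and let $z:o$.
Both settings have the rules
\[
\nt{Zero}\;t\;z\to z,\qquad
\nt{Add}\;A\;B\;t\;z\to A\;t\;(B\;t\;z),\qquad
\nt{Comp}\;U\;V\;z\to U\,(V\,z).
\]
The tree setting also has
\begin{gather*}
\nt{One}\;t\;z\to f\;t\;z,\qquad \nt{Comb}\;z\to f\;z\;(\nt{Comb}\;z),\\
\nt G\;A\;B\;U\;V\;z\to A\;(U\,z)\;\bigl(f\;(V\,z)\;(\nt{Comb}\,(U\,z))\bigr),
\end{gather*}
and the stream setting also has
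\[
\nt{One}\;t\;z\to t\;z,\qquad
\nt G\;A\;B\;U\;V\;z\to A\;U\;\bigl(V\,(B\;U\;z)\bigr).
\]
\end{definition}

These rules are safe and have order at most $e+1$.
By inspection, $\nt{Zero}$ and $\nt{One}$ denote the numerals $0$ and $1$, $\nt{Add}$ adds numerals, $\nt{Comp}$ composes contexts, and $\nt{Comb}$ denotes $K$.
If $A$ and $B$ denote the numerals $i$ and $j$, and $U$ and $V$ denote blocks, then $\nt G\,A\,B\,U\,V$ denotes $G_{i,j}(U,V)$.

\begin{notation}
For an affine form $p$ and terms $\vec A$ of type $\kappa$, we write $p[\vec A]$ for a term built from $\vec A$, $\nt{Zero}$, $\nt{One}$ and $\nt{Add}$ that computes $p$ on numerals.
For an affine map $M$, we write $M[\vec A]$ for the list of such terms for its coordinates.
\end{notation}

To print a limit, a scheme must know what a list of tests appends to the current block.

\begin{definition}[Remainders]
For a single test $\gamma=(i,j)$ and a pair $P$ of blocks, let $R^0_\gamma(P)=G_{i,j}(P)$ and $R^1_\gamma(P)=G_{j,i}(P)$.
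For a nonempty list $\Gamma=\gamma_1\dots\gamma_m$ of tests and $c\in\{0,1\}$, let
\begin{equation}
\label{Rem}
R^c_\Gamma(P)=R^0_{\gamma_1}(P_0)\cdots R^0_{\gamma_{m-1}}(P_{m-2})\;R^c_{\gamma_m}(P_{m-1}),
\end{equation}
where $P_l$ is the result of applying $\gamma_1\dots\gamma_l$ to $P$.
\end{definition}

By induction on $m$, the list $\Gamma$ sends $P=(U,V)$ to $(U\,R^0_\Gamma(P),\,U\,R^1_\Gamma(P))$.
Grouping factors shows that \eqref{Rem} remains true when $\gamma_1,\dots,\gamma_m$ are nonempty lists of tests and $\Gamma$ is their concatenation.

\subsection{Undecidability}
\label{Undecidability}
An instance of \emph{Post's correspondence problem} is a list $(u_1,v_1),\dots,(u_r,v_r)$, $r\geqslant1$, of pairs of nonempty words over $\{1,2\}$.
A solution is a nonempty sequence $s_1\dots s_m$ with $u_{s_1}\cdots u_{s_m}=v_{s_1}\cdots v_{s_m}$.
The existence of a solution is undecidable \cite{Post46}, and is $\Sigma^0_1$-complete under many-one reductions.

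Fix an instance.
Let $\mathrm{val}(u)$ be the value of the word $u$ in base $3$; this map is injective on $\{1,2\}^*$.
Define the affine forms
\[
\varphi_s(p)=3^{|u_s|}p+\mathrm{val}(u_s),\qquad \psi_s(q)=3^{|v_s|}q+\mathrm{val}(v_s).
\]
For $n,p,q\in\mathbb N$, define a nonempty list $\Gamma_n(p,q)$ of tests as follows.
The list $\Gamma_0(p,q)$ consists of the single test $(0,1)$.
Writing $p_s=\varphi_s(p)$ and $q_s=\psi_s(q)$, we put
\begin{equation}
\label{Lists}
\Gamma_{n+1}(p,q)=(p_1,q_1)\ \Gamma_n(p_1,q_1)\ \cdots\ (p_r,q_r)\ \Gamma_n(p_r,q_r).
\end{equation}
Finally, let $\Gamma_\infty$ be the infinite concatenation $\Gamma_0(0,0)\,\Gamma_1(0,0)\,\Gamma_2(0,0)\cdots$.

\begin{lemma}[Enumeration]
\label{Enum}
Some test in $\Gamma_\infty$ succeeds if and only if the instance has a solution.
\end{lemma}
\begin{proof}
We have $\varphi_s(\mathrm{val}(u))=\mathrm{val}(uu_s)$ and $\psi_s(\mathrm{val}(v))=\mathrm{val}(vv_s)$.
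By induction on $n$, the tests in $\Gamma_n(\mathrm{val}(u),\mathrm{val}(v))$ are $(0,1)$ and the pairs
\[
\bigl(\mathrm{val}(u\,u_{s_1}\cdots u_{s_m}),\ \mathrm{val}(v\,v_{s_1}\cdots v_{s_m})\bigr),\qquad 1\leqslant m\leqslant n.
\]
Take $u$ and $v$ empty, and use the injectivity of $\mathrm{val}$.
\end{proof}

\begin{lemma}[Implementation]
\label{Impl}
In either setting, one can compute from the instance a safe scheme of order $e+2$ that generates the limit of $\Gamma_\infty$.
\end{lemma}
\begin{proof}
Let $\tau=\kappa\to\kappa\to\sigma\to\sigma\to o\to o$, a type of order $e+1$.
Say that two values $L_0,L_1$ of type $\tau$ \emph{implement level $n$} if
\[
L_c\;p\;q\;U\;V=R^c_{\Gamma_n(p,q)}(U,V)
\]
for $c\in\{0,1\}$, all numerals $p,q$ and all blocks $U,V$.
Level $0$ is implemented by the nonterminals with rules
\[
\nt{Base}_0\;A\;B\;U\;V\;z\to\nt G\;\nt{Zero}\;\nt{One}\;U\;V\;z,\qquad
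\nt{Base}_1\;A\;B\;U\;V\;z\to\nt G\;\nt{One}\;\nt{Zero}\;U\;V\;z.
\]

\emph{From one level to the next.}
We define terms $X_m,Y_m,Q^0_m,Q^1_m$ of type $\sigma$ in the parameters $L_0,L_1:\tau$, $A,B:\kappa$ and $U,V:\sigma$.
Put $X_0=U$ and $Y_0=V$.
For $1\leqslant s\leqslant r$, $c\in\{0,1\}$ and $1\leqslant m\leqslant 2r$, put
\begin{align*}
Q^0_{2s-1}&=\nt G\;\varphi_s[A]\;\psi_s[B]\;X_{2s-2}\;Y_{2s-2}, & X_m&=\nt{Comp}\;X_{m-1}\;Q^0_m,\\
Q^1_{2s-1}&=\nt G\;\psi_s[B]\;\varphi_s[A]\;X_{2s-2}\;Y_{2s-2}, & Y_m&=\nt{Comp}\;X_{m-1}\;Q^1_m,\\
Q^c_{2s}&=L_c\;\varphi_s[A]\;\psi_s[B]\;X_{2s-1}\;Y_{2s-1}.
\end{align*}
These are abbreviations, well defined by induction on the lower index.
For $c\in\{0,1\}$ we add the rule
\[
\nt{Step}_c\;L_0\;L_1\;A\;B\;U\;V\;z\to Q^0_1\bigl(Q^0_2\bigl(\cdots Q^0_{2r-1}(Q^c_{2r}\;z)\cdots\bigr)\bigr).
\]

Suppose that $L_0,L_1$ implement level $n$, that $A,B$ are the numerals $p,q$, and that $U,V$ are blocks.
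The right side of \eqref{Lists} consists of $2r$ lists.
By induction on $m$, the terms $Q^0_m,Q^1_m$ denote the two remainders of the $m$th list at $(X_{m-1},Y_{m-1})$, and $(X_m,Y_m)$ denotes the result of applying the first $m$ lists to $(U,V)$.
By \eqref{Rem}, the values $\nt{Step}_0\,L_0\,L_1$ and $\nt{Step}_1\,L_0\,L_1$ therefore implement level $n+1$.

\emph{The main loop.}
Abbreviate $H_c=L_c\;\nt{Zero}\;\nt{Zero}\;U\;V$.
The last two rules are
\begin{align*}
\nt S&\to a\,(\nt F\;\nt{Base}_0\;\nt{Base}_1\;a\;b),\\
\nt F\;L_0\;L_1\;U\;V&\to H_0\,\bigl(\nt F\;(\nt{Step}_0\,L_0\,L_1)\;(\nt{Step}_1\,L_0\,L_1)\;(\nt{Comp}\,U\,H_0)\;(\nt{Comp}\,U\,H_1)\bigr).
\end{align*}
Let $(U^{(n)},V^{(n)})$ be the result of applying $\Gamma_0(0,0)\cdots\Gamma_{n-1}(0,0)$ to $(a,b)$.
We claim that for every $n$ the generated tree equals
\[
U^{(n)}\bigl(\nt F\;L_0\;L_1\;U^{(n)}\;V^{(n)}\bigr)
\]
for some $L_0,L_1$ implementing level $n$.
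For $n=0$ this is the rule for $\nt S$.
If it holds for $n$, then $H_c$ denotes $R^c_{\Gamma_n(0,0)}(U^{(n)},V^{(n)})$.
Hence $U^{(n)}H_0=U^{(n+1)}$ and $U^{(n)}H_1=V^{(n+1)}$, and the rule for $\nt F$ gives the claim for $n+1$.
The blocks $U^{(n)}$ form a subsequence of the blocks $U_k$ of $\Gamma_\infty$, so the generated tree is the limit.

\emph{Order and safety.}
The nonterminals $\nt{Step}_c$ and $\nt F$ have order $e+2$, and all others have lower order.
All types are homogeneous, since $\ord(\tau)>\ord(\kappa)\geqslant\ord(\sigma)$.
In the new rules, an argument of type $\tau$ contains no parameters except $L_0,L_1$.
An argument of type $\kappa$ contains none except $A,B$.
An argument of type $\sigma$ does not contain $z$, the only parameter of order $0$.
So the scheme is safe.
\end{proof}

\begin{theorem}[Main theorem]
\label{Main}
The following problems are $\Sigma^0_1$-complete, and in particular undecidable.
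\begin{enumerate}
\item Given a safe scheme of order $3$ over the terminals $a,b,f$, is its tree regular?
\item Given a safe stream scheme of order $4$ over the terminals $a,b$, is its stream ultimately periodic?
\end{enumerate}
Both remain so for schemes that are promised to generate trees without $\bot$.
\end{theorem}
\begin{proof}
Membership in $\Sigma^0_1$ was noted after Theorem~\ref{Automata}.
By Theorem~\ref{Limit} and Lemma~\ref{Enum}, the scheme of Lemma~\ref{Impl} generates a regular tree exactly when the given instance has a solution.
Its tree is a limit, so it contains no $\bot$.
Its order is $3$ in the tree setting and $4$ in the stream setting, and a stream is regular exactly when it is ultimately periodic.
\end{proof}

\begin{corollary}[Higher-order pushdown automata]
\label{PDA}
It is undecidable whether a deterministic pushdown automaton of order $3$ accepts a regular language.
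\end{corollary}
\begin{proof}
Let $T$ be the tree of a scheme from Lemma~\ref{Impl} in the tree setting.
Write each finite path from the root as a word of pairs (label, direction), and let $\mathcal L$ be the set of these words.
As $T$ has no leaves, a subtree is determined by its paths.
So the nonempty left quotients of $\mathcal L$ correspond bijectively to the distinct subtrees of $T$, and $\mathcal L$ is regular exactly when $T$ is.
The automaton of Theorem~\ref{Automata} yields a deterministic acceptor of order $3$ for $\mathcal L$.
It runs until the next label is produced, checks that label against the next input letter, and continues in the direction given by that letter.
\end{proof}

\begin{corollary}[Least order and succinctness]
For safe schemes of order $3$, the least order of a safe scheme generating the same tree is not computable.
Moreover, no computable function of the scheme bounds the number of distinct subtrees whenever that number is finite.
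\end{corollary}
\begin{proof}
The least order is $0$ exactly when the tree is regular.
A computable bound would leave finitely many candidate regular trees, each of which can be checked by Theorem~\ref{MSO}.
\end{proof}

For streams, the two outcomes of the reduction are further apart than periodic and aperiodic.
Recall that a stream is \emph{morphic} if it is the image, under a letter-to-letter map, of a fixed point obtained by iterating a morphism.

\begin{corollary}[Morphic words]
It is undecidable whether the stream of a safe stream scheme of order $4$ is morphic.
\end{corollary}
\begin{proof}
Periodic streams are morphic.
So it suffices to show that the limit $T$ of $\Gamma_\infty$ is not morphic when the instance has no solution.
Every factor of $T$ occurs in some $U_k$.
Also, $T$ is a concatenation of copies of $U_{k+1}$ and $V_{k+1}$, both of which begin with $U_k$.
Hence $T$ is uniformly recurrent.
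It is not ultimately periodic, and it contains arbitrarily high powers because the entries of the tests are unbounded.
But a uniformly recurrent morphic word is a letter-to-letter image of a fixed point of a primitive substitution \cite{Dur13b}.
Such a word is linearly recurrent, and if it is not periodic, the exponents of the powers occurring in it are bounded \cite{DHS99}.
\end{proof}

\subsection{One order below}
\label{OneBelow}
The order $e+2$ was needed only for the parameters $L_0,L_1$, which enumerate the candidate solutions.
Without them, silent tests still give lower bounds.

\begin{definition}[Affine systems]
An \emph{\bfseries affine system} is a finite directed multigraph with an initial vertex $s_0$ and an initial vector $x_0\in\mathbb N^d$.
Each edge $\varepsilon$ carries an affine map $M_\varepsilon:\mathbb N^d\to\mathbb N^d$ and two affine forms $p_\varepsilon,q_\varepsilon$.
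A path $\varepsilon_0\varepsilon_1\dots$ from $s_0$ determines the vectors $x_{k+1}=M_{\varepsilon_k}(x_k)$ and the tests $(p_{\varepsilon_k}(x_k),q_{\varepsilon_k}(x_k))$.
The path is \emph{\bfseries live} if none of its tests succeeds.
The system \emph{\bfseries terminates} if it has no infinite live path.
\end{definition}

\begin{lemma}[Termination as regularity]
\label{Term}
From an affine system one can compute a safe scheme of order $2$ whose tree is regular if and only if the system terminates.
The construction takes polynomial time if the numbers in the system are written in unary.
\end{lemma}
\begin{proof}
We use the tree setting.
For each vertex $s$, with outgoing edges $\varepsilon_1,\dots,\varepsilon_m$, we add a terminal $c_s$ of arity $m+2$.
Let $\vec A$ be $d$ parameters of type $\kappa$, and let $\vec x_0$ be closed terms for the numerals of $x_0$.
The rules are
\begin{align*}
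\nt S&\to\nt F_{s_0}\;\vec x_0\;a\;b,\\
\nt{Loop}\;U&\to U\,(\nt{Comb}\,(\nt{Loop}\;U)),\\
\nt F_s\;\vec A\;U\;V&\to c_s\;(\nt{Loop}\;U)\;(\nt{Loop}\;V)\;N_{\varepsilon_1}\cdots N_{\varepsilon_m},
\end{align*}
where, for an edge $\varepsilon$ with target $s'$,
\[
N_\varepsilon=\nt F_{s'}\;M_\varepsilon[\vec A]\;\bigl(\nt{Comp}\;U\;(\nt G\;p_\varepsilon[\vec A]\;q_\varepsilon[\vec A]\;U\;V)\bigr)\;\bigl(\nt{Comp}\;U\;(\nt G\;q_\varepsilon[\vec A]\;p_\varepsilon[\vec A]\;U\;V)\bigr).
\]
All parameters of these rules have order $1$, so the scheme is safe and has order $2$.

For a finite path $\pi$ from $s_0$, let $(U_\pi,V_\pi)$ be the result of applying its tests to $(a,b)$.
The generated tree has one node for each such $\pi$, labelled $c_s$ for the end vertex $s$ of $\pi$.
The first two subtrees of this node are $(U_\pi K)^\omega$ and $(V_\pi K)^\omega$; we call them its \emph{displays}.
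Its other children are the nodes for the one-edge extensions of $\pi$.

Suppose that there is an infinite live path, and let $\pi$ be its prefix of length $k\geqslant1$.
By Lemma~\ref{OneTest}(2), the blocks $U_\pi$ and $V_\pi$ clash, so the displays at $\pi$ are distinct.
Both have the form $U_{\pi'}(\cdot)$ for the prefix $\pi'$ of length $k-1$, and $h(U_{\pi'})\geqslant k$.
By Lemma~\ref{Close}, the tree is not regular.

Suppose that the system terminates.
By K\H{o}nig's lemma there are finitely many live paths, and hence finitely many minimal paths that are not live.
Let $\pi$ be one of the latter.
By Lemma~\ref{OneTest}(3), $U_\pi=V_\pi$; call this block $W$.
By Lemma~\ref{OneTest}(4), both displays at $\pi$ and at every extension of $\pi$ equal $(WK)^\omega$.
So the subtree at an extension of $\pi$ depends only on $\pi$ and the end vertex.
Thus finitely many distinct subtrees are rooted at the nodes for paths, and there are finitely many distinct displays.
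Each display is regular, so the whole tree is regular.
\end{proof}

\emph{Skolem's problem} asks whether a given integer linear recurrence sequence has a zero term.
No decision procedure for it is known to us; see \cite{OW15} for a survey.
We also use the theorem of Schnoebelen \cite{Sch10} that termination of reset Petri nets, i.e., finiteness of all runs from a given marking, cannot be decided in primitive recursive time.

\begin{theorem}[Lower bounds one order below]
\label{Below}
Skolem's problem reduces to regularity of safe schemes of order $2$, and to ultimate periodicity for safe stream schemes of order $3$.
Moreover, regularity of safe schemes of order $2$ cannot be decided in primitive recursive time.
\end{theorem}
\begin{proof}
Write the given sequence as the first coordinate of $y_k=D^ky_0$, with $D$ an integer matrix and $y_0$ an integer vector.
Split $D=D^+-D^-$ and $y_0=y^+_0-y^-_0$ into nonnegative parts, and put
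\[
M(y^+,y^-)=(D^+y^++D^-y^-,\ D^+y^-+D^-y^+).
\]
Then $M^k(y_0^+,y_0^-)$ is a pair of vectors with difference $y_k$.
Let $p$ and $q$ be the first coordinates of $y^+$ and $y^-$.
The affine system with $x_0=(y_0^+,y_0^-)$ and a single loop carrying $M,p,q$ terminates exactly when the sequence has a zero.
Lemma~\ref{Term} gives the first reduction.

For the second, work in the stream setting and abbreviate $J_0=\nt G\;p[\vec A]\;q[\vec A]\;U\;V$ and $J_1=\nt G\;q[\vec A]\;p[\vec A]\;U\;V$.
The rules
\[
\nt S\to a\,(\nt F\;\vec x_0\;a\;b),\qquad
\nt F\;\vec A\;U\;V\to J_0\,\bigl(\nt F\;M[\vec A]\;(\nt{Comp}\;U\;J_0)\;(\nt{Comp}\;U\;J_1)\bigr)
\]
are safe and have order $3$.
By induction on $k$, the generated stream has the form $U_k(t)$, where the blocks $U_k$ come from the tests along the loop.
So it is their limit, and Theorem~\ref{Limit} applies.

For the last claim, split each transition of a reset Petri net into single decrements, resets and increments.
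This gives a counter machine, in which a decrement is blocked at zero, that has an infinite run exactly when the net has one.
Represent each counter by two coordinates $(y^+,y^-)$, with value $y^+-y^-$.
An increment adds $1$ to $y^+$, and a reset sets both coordinates to $0$; these edges carry the test $(0,1)$.
A decrement carries the test $(y^+,y^-)$ and adds $1$ to $y^-$.
Its test succeeds exactly when the decrement is blocked, so the live paths are the runs of the machine.
With Lemma~\ref{Term}, this is an elementary-time reduction from termination of reset Petri nets.
\end{proof}

\begin{remark}
The proof of Corollary~\ref{PDA} transfers both lower bounds for trees to regularity of the languages of deterministic pushdown automata of order $2$.
In particular, Valiant's elementary bound at order $1$ has no primitive recursive analogue at order $2$ in the form of a decision procedure.
\end{remark}

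\section{Conclusion and future work}
\label{Conclusion}
Every MSO property of the tree of a scheme is decidable, yet whether the tree is finite-state is not.
The reason is that a table reading unbounded tags can lose its memory through a coincidence between two counters.
The output becomes regular, although the scheme never learns that the coincidence took place.

The remaining cases lie one order below our main theorem.
\begin{quote}
Is regularity decidable for schemes of order $2$? Is ultimate periodicity decidable for stream schemes of order $3$?
\end{quote}
By Theorem~\ref{Below}, a positive answer to either question would decide Skolem's problem.
By Lemma~\ref{Term}, the first question would have a negative answer if the following one did.
\begin{quote}
Is termination of affine systems decidable?
\end{quote}

\end{document}
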